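\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bu}{{\bf u}}
\newcommand{\bb}{{\bf b}}
\newcommand{\e}{{\bf e}_1}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title{A short construction of global weak solutions to the compressible
Ericksen--Leslie system in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Gong, Huang and Wang that the
one-dimensional compressible Ericksen--Leslie system has global weak solutions for all
finite energy data, with vacuum allowed and for every $\gamma>1$. The proof uses one
ordinary differential equation and one passage to the limit.
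\end{abstract}

\section{Introduction}

A nematic liquid crystal is a fluid whose molecules have a preferred local direction.
The theory of Ericksen \cite{E} and Leslie \cite{Le} describes this direction by a unit
vector field, the director. The flow transports and turns the director, which acts back
on the flow through an elastic stress and an anisotropic viscous stress, the Leslie
stress.

In the compressible case, much of the existence theory concerns a simplified system with
isotropic viscosity. Its one-dimensional version was solved by Ding, Lin, Wang and Wen
\cite{DLWW}, and for initial densities in $L^\gamma$ by Ding, Wang and Wen \cite{DWW}.
For weak solutions in dimensions two and three, under restrictions on the initial data,
see \cite{JJW,LLW}. Gong, Huang and Wang \cite{GHW} obtained global weak solutions in
dimension one for the general Leslie stress. The purpose of this paper is to give a
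simpler proof of their theorem.

\subsection{The one dimensional system and the main theorem}

Let $\rho$ be the density, $\bu=(u,v)^T$ the velocity and $(\cos n,\sin n)^T$ the
director, all depending on $(x,t)\in\Omega_T:=(0,1)\times(0,T)$. Write
$\dot f=f_t+uf_x$, $c=\cos n$ and $s=\sin n$, and fix $\gamma>1$. The system of
\cite{GHW} is
\begin{equation}\label{sys}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2)_x+(\rho^\gamma)_x=J^1-n_{xx}n_x,\\
(\rho v)_t+(\rho uv)_x=J^2,\\
\gamma_1\big(\dot n-\frac12v_x\big)-\gamma_2\big(u_xcs+\frac12v_x(1-2c^2)\big)=n_{xx},
\end{cases}
\end{equation}
with the initial and boundary conditions
\begin{equation}\label{ibc}
(\rho,\rho u,\rho v,n)|_{t=0}=(\rho_0,m_0,l_0,n_0),\qquad
u=v=n_x=0\quad\text{at }x=0,1.
\end{equation}
The viscous force is $(J^1,J^2)^T=(A(n)\bu_x+\bb(n)\dot n)_x$, where
\begin{align*}
A_{11}&=(\alpha_0+\alpha_5+\alpha_6+\alpha_8)c^2+\alpha_1c^4+\alpha_4+\alpha_7,\\
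A_{12}&=\big(\alpha_0+\alpha_1c^2+\tfrac12(\alpha_2+\alpha_3+\alpha_5+\alpha_6)\big)cs,
\qquad A_{21}=(\alpha_1c^2+\alpha_6+\alpha_8)cs,\\
A_{22}&=\alpha_1c^2s^2+\tfrac12(\alpha_5-\alpha_2)c^2+\tfrac12(\alpha_3+\alpha_6)s^2
+\tfrac12\alpha_4,\\
\bb&=\big(-(\alpha_2+\alpha_3)cs,\ \alpha_2c^2-\alpha_3s^2\big)^T.
\end{align*}
We assume that the constant coefficients satisfy
\begin{gather}
\gamma_1=\alpha_3-\alpha_2,\qquad \gamma_2=\alpha_6-\alpha_5=\alpha_2+\alpha_3,
\label{rel}\\
\gamma_1>0,\qquad \alpha_4+\alpha_7>\mu\ge0,\qquad \nu>\kappa\ge0,\label{ineq}
\end{gather}
where
\[
\mu=\alpha_1+\frac{\gamma_2^2}{\gamma_1},\qquad
\nu=2\alpha_4+\alpha_5+\alpha_6-\frac{\gamma_2^2}{\gamma_1},\qquad
\kappa=\alpha_0+\alpha_1+\alpha_5+\alpha_6+\alpha_8 .
\]
All of these conditions are assumed in \cite{GHW}. The other inequalities listed there
will not be needed. The energy and the dissipation are
\[
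\mathcal E=\int_0^1\Big(\frac{\rho|\bu|^2}{2}+\frac{\rho^\gamma}{\gamma-1}
+\frac{n_x^2}{2}\Big),\qquad \mathcal D=\int_0^1Q_n(\bu_x,\dot n),
\]
where, for $\xi\in\R^2$ and $w\in\R$,
\begin{equation}\label{Q}
\begin{split}
Q_n(\xi,w)={}&\frac1{\gamma_1}\Big[\gamma_1w-\frac{\gamma_2}2\xi_1\sin2n
-\frac12(\gamma_1-\gamma_2\cos2n)\xi_2\Big]^2
+\Big(\alpha_4+\alpha_7-\frac\mu4\Big)\xi_1^2+\frac\nu4\xi_2^2\\
&+\frac\mu4(\xi_1\cos2n+\xi_2\sin2n)^2
+\kappa\Big[\Big(c\xi_1+\frac12s\xi_2\Big)^2-\frac14s^2\xi_2^2\Big].
\end{split}
\end{equation}
As usual, $m_0$, $l_0$ and their quotients by powers of $\rho_0$ are understood to
vanish where $\rho_0=0$.

\begin{definition}\label{def}
We call $(\rho,u,v,n)$ a global weak solution of \eqref{sys}--\eqref{ibc} on $\Omega_T$
if:
\begin{itemize}
\item[(1)] $0\le\rho\in L^\infty(0,T;L^\gamma)$, $\rho|\bu|^2\in L^\infty(0,T;L^1)$,
$\bu\in L^2(0,T;H_0^1)$, $n\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$ and
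$n_t\in L^2(\Omega_T)$;
\item[(2)] the first three equations hold in distributions and the fourth holds a.e.,
the boundary values are attained as traces, and the initial values are attained weakly;
\item[(3)] for a.e.\ $t\in(0,T)$,
\[
\mathcal E(t)+\int_0^t\mathcal D\le\mathcal E_0:=
\int_0^1\Big(\frac{m_0^2+l_0^2}{2\rho_0}+\frac{\rho_0^\gamma}{\gamma-1}
+\frac{(n_0)_x^2}{2}\Big).
\]
\end{itemize}
\end{definition}

\begin{theorem}[Gong--Huang--Wang]\label{main}
Suppose that \eqref{rel} and \eqref{ineq} hold, and let
\[
0\le\rho_0\in L^\gamma,\qquad \frac{m_0}{\sqrt{\rho_0}},\
\frac{l_0}{\sqrt{\rho_0}}\in L^2,\qquad n_0\in H^1 .
\]
For every $0<T<\infty$, problem \eqref{sys}--\eqref{ibc} has a global weak solution on
$\Omega_T$ with $\rho\in L^{2\gamma}(\Omega_T)$.
\end{theorem}

The proof in \cite{GHW} combines a Galerkin scheme with Schauder and $W^{2,1}_2$
estimates for the director, a fixed point argument and a gradient estimate for the
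density. It then takes two successive limits. The pressure is identified by testing the
momentum equation with a multiplier containing $A^{-1}(n)$ and following each of the
resulting terms to the limit.

We work instead with the primitives $y$ and $\Phi$ of the density and the momentum. The
material derivative of $H=(y,\Phi,n)$ is $(0,S,\dot n)$, where $S$ is the total stress.
This shortens both halves of the proof. For the construction, we replace $\Phi$ and $n$
by $\Phi+\ve\dot\Phi$ and $n+\ve\dot n$ in one term each. The system becomes an
ordinary differential equation in $C^1$ that retains the conservation laws and an energy
identity, so no parabolic theory is needed. For the limit, the only compactness theorem
needed besides weak compactness is that of Arzel\`a and Ascoli, which makes $H$ converge
uniformly. The weak continuity of the effective viscous flux is then read off from
\[
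\rho\dot H=(\rho H)_t+(\rho uH)_x .
\]
The matrix $A^{-1}(n)$ is applied afterwards and is never differentiated.

Several ingredients come from earlier work. The algebra of Lemma \ref{coer} and the idea
of inverting $A$ are from \cite{GHW}, and Lemma \ref{press} is a short form of the
pressure estimate of \cite{DWW,GHW}. The primitive of the momentum is a classical tool
in one dimension: see Kazhikhov and Shelukhin \cite{KS}, Pego \cite{P} and, for the
simplified liquid crystal system, \cite{WLQ}. Our regularization is in the spirit of the
Yosida and pseudoparabolic approximations \cite{ST}. The combination of the effective
viscous flux with $\rho\log\rho$ is due to Lions \cite{Li} (see also \cite{FNP}), and the
weak continuity behind it is of div--curl type \cite{M}. Lemma \ref{ren} is a case of
the renormalization argument of DiPerna and Lions \cite{DL}. Everything we need from
these sources is proved below.

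Section 2 rewrites the system and introduces the regularization. Section 3 contains the
estimates, Section 4 solves the regularized system, and Section 5 proves Theorem
\ref{main}.

\section{Reformulation of the model}

By \eqref{rel}, we have $\bb=-\frac12(\gamma_2\sin2n,\ \gamma_1-\gamma_2\cos2n)^T$. The
last equation of \eqref{sys} is therefore $\gamma_1\dot n+\bb\cdot\bu_x=n_{xx}$.

\begin{lemma}\label{coer}
There is $\lambda>0$ such that, for all $n$, $\xi$ and $w$,
\begin{equation}\label{Qid}
Q_n(\xi,w)=\xi\cdot A\xi+2w\,\bb\cdot\xi+\gamma_1w^2\ge\lambda(|\xi|^2+w^2).
\end{equation}
Moreover, $A^{-1}(n)$ is smooth and bounded, and $a(n):=(A^{-1}(n))_{11}>0$.
\end{lemma}

\begin{proof}
The relations \eqref{rel} give
\begin{gather*}
A_{11}=\alpha_4+\alpha_7+\kappa c^2-\alpha_1c^2s^2,\qquad
A_{12}+A_{21}=(\kappa+\gamma_2+\alpha_1\cos2n)cs,\\
4A_{22}=2\alpha_4+\alpha_5+\alpha_6+\gamma_1-2\gamma_2\cos2n+\alpha_1\sin^22n.
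\end{gather*}
Hence $\xi\cdot A\xi-\gamma_1^{-1}(\bb\cdot\xi)^2$ equals
\[
(\alpha_4+\alpha_7+\kappa c^2-\mu c^2s^2)\xi_1^2+(\kappa+\mu\cos2n)cs\,\xi_1\xi_2
+\big(\tfrac\nu4+\mu c^2s^2\big)\xi_2^2,
\]
which is the sum of the last four terms of \eqref{Q}. The first term of \eqref{Q} is
$\gamma_1^{-1}(\gamma_1w+\bb\cdot\xi)^2$, so the identity follows. The lower bound
follows from \eqref{ineq}, the boundedness of $\bb$, and
\[
Q_n(\xi,w)\ge\gamma_1^{-1}(\gamma_1w+\bb\cdot\xi)^2
+\big(\alpha_4+\alpha_7-\tfrac\mu4\big)\xi_1^2+\tfrac14(\nu-\kappa)\xi_2^2 .
\]
Taking $w=0$ shows that $|A^{-1}|\le1/\lambda$. Finally, $a=\xi\cdot A\xi>0$ for
$\xi=A^{-1}\e$, where $\e=(1,0)^T$.
\end{proof}

Put $\Pi=\rho^\gamma+\frac12n_x^2$ and $S=A\bu_x+\bb\dot n-\Pi\e$. The momentum
equations read $(\rho\bu)_t=(S-\rho u\bu)_x$. Thus \eqref{sys} holds as soon as there
are functions $y$ and $\Phi=(\Phi^1,\Phi^2)^T$ with
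\begin{equation}\label{pot}
y_x=\rho,\quad \dot y=0,\qquad \Phi_x=\rho\bu,\quad \dot\Phi=S,\qquad
n_{xx}=\gamma_1\dot n+\bb\cdot\bu_x .
\end{equation}
Given $\ve>0$, we replace $\Phi_x$ by $(\Phi+\ve\dot\Phi)_x$ in the third equation and
$n_{xx}$ by $(n+\ve\dot n)_{xx}$ in the fifth. With $w=\dot n$ and $g=(n+\ve w)_x$, this
gives
\begin{equation}\label{bvp}
\begin{cases}
S=A(n)\bu_x+\bb(n)w-\Pi\e,\qquad & \ve S_x=\rho\bu-\Phi_x,\\
g_x=\gamma_1w+\bb(n)\cdot\bu_x, & \ve w_x=g-n_x,\\
\bu=0,\ g=0\ \text{ at both endpoints}.
\end{cases}
\end{equation}
For given $\rho$, $\Phi$ and $n$, this is a linear two-point boundary value problem for
$Y=(\bu,S,w,g)$.

We take the mass $y\in I=[0,M]$ as the independent variable and the position $X$ as an
unknown. The state space is the open set
\[
\mathcal O=\{Z=(X,\Phi,n)\in C^1(I;\R^4):\ X_y>0\text{ on }I\}.
\]
For $Z\in\mathcal O$, we interpret \eqref{bvp} with $\rho=1/X_y$ and
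$\partial_x=\rho\,\partial_y$. A \emph{regularized solution} is a pair
$Z\in C^1([0,T];\mathcal O)$, $Y\in C([0,T];C^1(I;\R^6))$ that satisfies \eqref{bvp} at
each time, together with $X(0,t)=0$, $X(M,t)=1$ and
\begin{equation}\label{ode}
\dot Z=(u,S,w).
\end{equation}
Here the dot is the time derivative at fixed $y$.

For such a solution, $(y,t)\mapsto(X(y,t),t)$ is a $C^1$ diffeomorphism onto
$\overline\Omega_T$. We use it to regard all quantities as functions of $(x,t)$. Then
$\partial_x$ has its usual meaning, $dy=\rho\,dx$ at each time, and $\dot f=f_t+uf_x$
for $f\in C^1$. In particular,
\begin{equation}\label{H}
H:=(y,\Phi,n)\in C^1(\overline\Omega_T),\qquad y_x=\rho,\qquad H_t+uH_x=(0,S,w).
\end{equation}
Differentiating \eqref{ode} in $y$, and using $dy=\rho\,dx$, we also obtain
\begin{equation}\label{tr}
\dot\rho=-\rho u_x,\qquad (n_x)^{\textstyle\cdot}=w_x-u_xn_x,\qquad
\frac d{dt}\int_0^1\rho f=\int_0^1\rho\dot f,
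\end{equation}
the last whenever $f$ and $\dot f$ are continuous.

\section{A priori estimates}

Throughout this section $(Z,Y)$ is a regularized solution. Its energy is
\[
\mathcal E_\ve=\int_0^1\Big(\frac{|\Phi_x|^2}{2\rho}+\frac{\rho^\gamma}{\gamma-1}
+\frac{n_x^2}2\Big)dx
=\int_I\Big(\frac{|\Phi_y|^2}2+\frac{X_y^{1-\gamma}}{\gamma-1}
+\frac{n_y^2}{2X_y}\Big)dy .
\]

\begin{lemma}\label{energy}
We have
\begin{equation}\label{en}
\frac{d\mathcal E_\ve}{dt}
+\int_0^1\Big(Q_n(\bu_x,w)+\ve\frac{|S_x|^2}\rho+\ve w_x^2\Big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bvp} and \eqref{Qid},
\[
(S\cdot\bu+gw)_x=Q_n(\bu_x,w)+\ve\frac{|S_x|^2}\rho+\ve w_x^2
+\Big[\frac{\Phi_x\cdot S_x}\rho-\Pi u_x+n_xw_x\Big].
\]
The left side has integral zero. The integral of the bracket is $d\mathcal E_\ve/dt$,
by \eqref{ode} and the second formula for $\mathcal E_\ve$.
\end{proof}

Set $q=2\gamma/(\gamma+1)$, so that $\frac1q=\frac1{2\gamma}+\frac12$ and
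$1<q<\min\{2,\gamma\}$. In the next two lemmas, $C$ depends only on the coefficients and
on upper bounds for $T$, $\mathcal E_\ve(0)$ and $\|H(\cdot,0)\|_{L^\infty}$. It does
not otherwise depend on $\ve$.

\begin{lemma}\label{bounds}
We have
\begin{equation}\label{bd}
\|H_x\|_{L^\infty(0,T;L^q)}+\|(\bu,g)\|_{L^2(0,T;H^1_0)}
+\|(w,\sqrt\ve\,w_x)\|_{L^2(\Omega_T)}+\|S\|_{L^2(0,T;L^1)}\le C.
\end{equation}
Moreover $|H|\le C$, and whenever $0<\ell\le1$ and $|x-x'|\le\ell$,
\begin{equation}\label{equi}
|H(x,t)-H(x',t')|\le C\ell^{1-1/q}+C\ell^{-1}|t-t'|^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $H_x$, $\bu$, $w$ and $w_x$ follow from \eqref{en}, \eqref{Qid} and
$\|\Phi_x\|_{L^q}\le\|\sqrt\rho\|_{L^{2\gamma}}\|\Phi_x/\sqrt\rho\|_{L^2}$. Those on $g$
and $S$ then follow from the left column of \eqref{bvp}. Consequently
$H_t=(0,S,w)-uH_x$ is bounded in $L^2(0,T;L^1)$.

Choose an interval of length $\ell$ in $[0,1]$ containing $x$ and $x'$. On it, $H$
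differs from its spatial mean by at most $C\ell^{1-1/q}$. Between the times $t$ and $t'$
this mean changes by at most $C\ell^{-1}|t-t'|^{1/2}$. This proves \eqref{equi}, and the
choice $\ell=1$, $t'=0$ gives $|H|\le C$.
\end{proof}

\begin{lemma}\label{press}
We have $\displaystyle\iint_{\Omega_T}\big(\rho^{2\gamma}+\rho^\gamma n_x^2\big)\le C$.
\end{lemma}

\begin{proof}
Taking $f=\rho^{\gamma-1}\Phi^1$ in \eqref{tr}, we find
\[
\frac d{dt}\int_0^1\rho^\gamma\Phi^1
=\int_0^1\rho^\gamma\big(S\cdot\e-(\gamma-1)\Phi^1u_x\big)
\le-\int_0^1\rho^\gamma\Pi+C\int_0^1\rho^\gamma(|\bu_x|+|w|).
\]
Since $|\int_0^1\rho^\gamma\Phi^1|\le C$, integration in time and Young's inequality
give $\iint\rho^\gamma\Pi\le C+\frac12\iint\rho^{2\gamma}$. The last term is absorbed
by the left side.
\end{proof}

\section{Approximate solutions}

\begin{lemma}\label{exist}
Let $\ve>0$, and let $Z_0=(X_0,\Phi_0,n_0)\in\mathcal O$ satisfy $X_0(0)=0$ and
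$X_0(M)=1$. For every $T>0$ there is a regularized solution on $[0,T]$ with $Z(0)=Z_0$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We solve \eqref{bvp} for a fixed $Z\in\mathcal O$. Its equations can be
written as
\begin{equation}\label{first}
\begin{aligned}
\bu_y&=X_yA^{-1}(S-\bb w+\Pi\e),\qquad & S_y&=(\bu-\Phi_y)/\ve,\\
g_y&=\gamma_1X_yw+\bb\cdot\bu_y, & w_y&=(X_yg-n_y)/\ve .
\end{aligned}
\end{equation}
This is a system $Y_y=BY+f$ of six linear equations with six boundary conditions, where
$B$ and $f$ are smooth functions of $(X_y,\Phi_y,n,n_y)$. The homogeneous problem is
obtained by deleting the terms $\Pi\e$, $\Phi_x$ and $n_x$ from \eqref{bvp}. Its
solutions satisfy
\[
(S\cdot\bu+gw)_x=Q_n(\bu_x,w)+\ve^{-1}(\rho|\bu|^2+g^2).
\]
Integration gives $\bu=0$ and $g=w=0$, and then $S=0$. So the six boundary values depend
injectively, hence bijectively, on $Y(0)\in\R^6$. It follows that $\partial_y-B$ is an
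isomorphism from $\{Y\in C^1:\ \bu=0,\ g=0\text{ on }\partial I\}$ onto $C^0$.

Inversion of operators is locally Lipschitz, and therefore so is the map
$Z\mapsto Y=(\partial_y-B)^{-1}f$ from $\mathcal O$ to $C^1$. By the Picard--Lindel\"of
theorem, \eqref{ode} has a solution on a maximal interval $[0,T^*)$. The endpoint values
of $X$ stay fixed because $u=0$ on $\partial I$.

\medskip\noindent
\textbf{Step 2.} Suppose that $T^*<\infty$. In this step constants may depend on $\ve$,
$Z_0$ and $T^*$. By \eqref{en}, \eqref{bd} and
$\|S_x\|_{L^1}^2\le M\int_0^1|S_x|^2/\rho$, the function $Y$ belongs to
$L^2(0,T^*;W^{1,1}(0,1))$. Hence $k(t):=1+\|Y(t)\|_{L^\infty}$ is integrable on
$(0,T^*)$. Since $a\Pi\ge0$,
\[
u_x=a\Pi+\e\cdot A^{-1}(S-\bb w)\ge-Ck .
\]
Now \eqref{tr} and $\ve w_x=g-n_x$ yield
\[
\dot\rho\le Ck\rho,\qquad (n_x^2)^{\textstyle\cdot}\le Ck(1+n_x^2).
\]
By Gronwall's inequality, $\rho$ and $n_x$ are bounded, and so is $\Pi$. Thus
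$|\bu_x|\le Ck$, and $(\log X_y)^{\textstyle\cdot}=u_x$ shows that
$C^{-1}\le X_y\le C$. The equation $\ve\dot\Phi_y=\bu-\Phi_y$ shows that $\Phi_y$ is
bounded.

Inserting these bounds in \eqref{first}, we get $\|\dot Z\|_{C^1}\le Ck$. Hence $Z(t)$
converges in $C^1$ as $t\uparrow T^*$, and the limit lies in $\mathcal O$. The solution
therefore extends past $T^*$, which is a contradiction.
\end{proof}

\section{Existence of global weak solutions}

We now prove Theorem \ref{main}.

\medskip\noindent
\textbf{Step 1.} We choose the approximations and extract a limit. Take
$\rho_0^\ve>0$ and $f^\ve$ continuous on $[0,1]$, and $n_0^\ve\in C^1([0,1])$, such that
\[
\rho_0^\ve\to\rho_0\ \text{ in }L^\gamma,\qquad
f^\ve\to\frac{(m_0,l_0)^T}{\sqrt{\rho_0}}\ \text{ in }L^2,\qquad
n_0^\ve\to n_0\ \text{ in }H^1 .
\]
Prescribe
\[
H_\ve(x,0)=\Big(\int_0^x\rho_0^\ve,\ \int_0^x\sqrt{\rho_0^\ve}\,f^\ve,\ n_0^\ve(x)\Big).
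\]
This defines a state in $\mathcal O$, with $M=\int_0^1\rho_0^\ve$ and with $X_0$ the
inverse of the first component. Lemma \ref{exist} provides regularized solutions, which
we mark with the subscript $\ve$. Since $\mathcal E_\ve(0)\to\mathcal E_0$ and
$H_\ve(\cdot,0)$ converges uniformly, the estimates of Section 3 are uniform as
$\ve\to0$.

By \eqref{equi}, the functions $H_\ve$ are equicontinuous. Along a sequence $\ve\to0$ we
therefore have
\begin{equation}\label{conv}
\begin{gathered}
H_\ve\to H=(y,\Phi,n)\ \text{ in }C(\overline\Omega_T),\qquad
(\bu_\ve,g_\ve)\wto(\bu,g)\ \text{ in }L^2(0,T;H_0^1),\\
\rho_\ve\wto\rho:=y_x\ge0\ \text{ in }L^{2\gamma}(\Omega_T),\qquad
(w_\ve,\rho_\ve^\gamma)\wto(w,p)\ \text{ in }L^2(\Omega_T).
\end{gathered}
\end{equation}
The uniform convergence and the energy bound also give, for every $t\in[0,T]$,
\begin{equation}\label{fixt}
(\rho_\ve,\Phi_{\ve,x},n_{\ve,x})(t)\wto(\rho,\Phi_x,n_x)(t)
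\quad\text{in }L^\gamma\times L^q\times L^2 .
\end{equation}
The limit is bounded in this space uniformly in $t$. It is weakly continuous in $t$
because $H$ is continuous. At $t=0$ we have $\rho=\rho_0$, $\Phi_x=(m_0,l_0)^T$ and
$n=n_0$.

\medskip\noindent
\textbf{Step 2.} We pass to the limit in the equations and in the energy. By
\eqref{conv},
\begin{equation}\label{prod}
\bu_\ve\otimes H_{\ve,x}=(\bu_\ve\otimes H_\ve)_x-\bu_{\ve,x}\otimes H_\ve
\to\bu\otimes H_x\quad\text{in distributions}.
\end{equation}
In particular, $\rho_\ve\bu_\ve\to\rho\bu$ in distributions. By \eqref{bd},
$g_\ve-n_{\ve,x}=\ve w_{\ve,x}\to0$ in $L^2(\Omega_T)$. Hence
$n_x=g\in L^2(0,T;H^1_0)$, which includes the boundary condition for $n$. Since also
$n_x\in L^\infty(0,T;L^2)$, we have $n_x^2\in L^2(\Omega_T)$. Furthermore,
\[
\iint_{\Omega_T}n_{\ve,x}^2=-\iint_{\Omega_T}n_\ve g_{\ve,x}+o(1)
\to-\iint_{\Omega_T}ng_x=\iint_{\Omega_T}n_x^2,
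\]
so $n_{\ve,x}\to n_x$ strongly in $L^2(\Omega_T)$. It follows that $S_\ve$ converges
weakly in $L^1(\Omega_T)$ to
\[
S:=A(n)\bu_x+\bb(n)w-\big(p+\tfrac12n_x^2\big)\e\in L^2(\Omega_T).
\]
Using \eqref{prod}, we let $\ve\to0$ in \eqref{H} and \eqref{bvp} and obtain
\begin{equation}\label{lim}
\dot H=(0,S,w),\qquad \Phi_x=\rho\bu,\qquad n_{xx}=\gamma_1w+\bb(n)\cdot\bu_x .
\end{equation}
This is \eqref{pot}, with $p$ in place of $\rho^\gamma$. It also shows that
$H\in W^{1,q}(\Omega_T)$ and $n_t=w-un_x\in L^2(\Omega_T)$. By Step 1, the initial
conditions hold.

For a.e.\ $t$, the function $\bu(t)$ is bounded and $\Phi_x(t)=\rho\bu(t)$. At such a
time, \eqref{fixt} gives
\[
\int_0^1\frac{|\Phi_{\ve,x}|^2}{\rho_\ve}
\ge\int_0^1\big(2\bu\cdot\Phi_{\ve,x}-\rho_\ve|\bu|^2\big)\to\int_0^1\rho|\bu|^2 .
\]
The other two terms of the energy are weakly lower semicontinuous by convexity. So is
$\iint_{\Omega_t}Q_n$, and the coefficients of $Q_{n_\ve}$ converge uniformly to those
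of $Q_n$. Integrating \eqref{en} and letting $\ve\to0$, we obtain
$\mathcal E(t)+\int_0^t\mathcal D\le\mathcal E_0$.

All assertions of Theorem \ref{main} are now proved, provided that $p=\rho^\gamma$.

\medskip\noindent
\textbf{Step 3.} We identify the pressure. Let $\eta(r)=r\log r$, with $\eta(0)=0$.

\begin{lemma}\label{ren}
Both the regularized solutions and their limit satisfy
\begin{gather}
(\rho H)_t+(\rho uH)_x=\rho\dot H\quad\text{in distributions on }\Omega_T,\label{renH}\\
\int_0^1\eta(\rho(t))=\int_0^1\eta(\rho(0))-\iint_{\Omega_t}\rho u_x
\quad\text{for every }t\in[0,T].\label{renlog}
\end{gather}
\end{lemma}

\begin{proof}
For regularized solutions, use \eqref{tr} with $f=\varphi H$, where
$\varphi\in C_c^\infty(\Omega_T)$, and with $f=\log\rho$.

For the limit, extend $\rho$ and $u$ by zero to $x>1$, and extend $y$ by its constant
boundary value $\int_0^1\rho_0$. The relations $y_x=\rho$ and $y_t=-\rho u$ remain true.
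For $h>0$, the average
\[
\rho^h(x,t)=\frac{y(x+h,t)-y(x,t)}h
\]
belongs to $C(\overline\Omega_T)\cap W^{1,q}(\Omega_T)$, and these relations give
\[
\dot\rho^h:=\rho^h_t+u\rho^h_x=-\rho(x+h,t)\,\frac{u(x+h,t)-u(x,t)}h .
\]
As $h\to0$, we have $\rho^h\to\rho$ in $L^{2\gamma}(\Omega_T)$, and in $L^\gamma(0,1)$
at each time. Since $\rho\in L^{2\gamma}$ and $u_x\in L^2$, we also have
$\dot\rho^h\to-\rho u_x$ in $L^q(\Omega_T)$. As $H$ is bounded and $\dot H\in L^2$,
identity \eqref{renH} follows by letting $h\to0$ in
\[
(\rho^hH)_t+(\rho^huH)_x=\rho^h\dot H+(\dot\rho^h+\rho^hu_x)H .
\]

Next let $\beta(r)=r\log(r+\delta)$ with $0<\delta<1$. The chain rule and an integration
by parts give
\[
\int_0^1\beta(\rho^h(t))-\int_0^1\beta(\rho^h(0))
=\iint_{\Omega_t}\big(\beta'(\rho^h)\dot\rho^h+\beta(\rho^h)u_x\big).
\]
Since $|\beta(r)|\le C(1+r^\gamma)$, we have $\beta(\rho^h)\to\beta(\rho)$ in
$L^2(\Omega_T)$, and in $L^1(0,1)$ at each time. Since $\beta'$ is continuous on
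$[0,\infty)$ and grows logarithmically, $\beta'(\rho^h)\to\beta'(\rho)$ in
$L^{q/(q-1)}(\Omega_T)$. Therefore
\[
\int_0^1\beta(\rho(t))-\int_0^1\beta(\rho_0)
=-\iint_{\Omega_t}\frac{\rho^2}{\rho+\delta}\,u_x .
\]
Letting $\delta\to0$, we obtain \eqref{renlog} by dominated convergence.
\end{proof}

\begin{lemma}\label{flux}
For every $t\in[0,T]$,
\[
\liminf_{\ve\to0}\iint_{\Omega_t}\rho_\ve u_{\ve,x}\ge\iint_{\Omega_t}\rho u_x .
\]
\end{lemma}

\begin{proof}
The products $\rho_\ve u_\ve$ are bounded in $L^q(\Omega_T)$, so by \eqref{prod} they
converge weakly there to $\rho u$. Since $H_\ve\to H$ uniformly, the left side of
\eqref{renH} passes to the limit. Hence so does the right side:
\begin{equation}\label{key}
\rho_\ve S_\ve\to\rho S,\qquad \rho_\ve w_\ve\to\rho w\qquad\text{in distributions}.
\end{equation}
We also have $\rho_\ve n_{\ve,x}^2\to\rho n_x^2$ in distributions. Indeed,
$\rho_\ve n_x^2\to\rho n_x^2$ because $n_x^2\in L^2$, and
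$d_\ve=|n_{\ve,x}^2-n_x^2|$ satisfies
\[
\iint_{\Omega_T}\rho_\ve d_\ve\le\Big(\iint_{\Omega_T}\rho_\ve^\gamma d_\ve\Big)^{1/\gamma}
\Big(\iint_{\Omega_T}d_\ve\Big)^{1-1/\gamma}\to0 .
\]
Here the first factor is bounded by Lemma \ref{press} and $n_x^2\in L^2$, and the second
tends to zero by Step 2.

Now consider the $\R^3$-valued functions
\[
R_\ve=\big(S_\ve+\tfrac12n_{\ve,x}^2\e,\ w_\ve\big)
=\big(A(n_\ve)\bu_{\ve,x}+\bb(n_\ve)w_\ve-\rho_\ve^\gamma\e,\ w_\ve\big).
\]
They converge weakly in $L^2(\Omega_T)$ to $R=(S+\frac12n_x^2\e,\,w)$, and we have just
shown that $\rho_\ve R_\ve\to\rho R$ in distributions. Thus $(\rho_\ve-\rho)R_\ve$ tends
to zero in distributions. Being bounded in $L^q(\Omega_T)$, it tends to zero weakly in
that space.

Multiplying the first two components of $R_\ve$ by $A^{-1}(n_\ve)$, we find
\[
u_{\ve,x}=a(n_\ve)\rho_\ve^\gamma+F(n_\ve)\cdot R_\ve
\]
for a fixed smooth function $F:\R\to\R^3$. Since $a>0$ and
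$(\rho_\ve-\rho)(\rho_\ve^\gamma-\rho^\gamma)\ge0$,
\[
\iint_{\Omega_t}(\rho_\ve-\rho)u_{\ve,x}
\ge\iint_{\Omega_t}a(n_\ve)\rho^\gamma(\rho_\ve-\rho)
+\iint_{\Omega_t}F(n_\ve)\cdot(\rho_\ve-\rho)R_\ve .
\]
Both terms on the right tend to zero, because $n_\ve\to n$ uniformly,
$\rho^\gamma\in L^2$ and $\rho_\ve\wto\rho$ in $L^2$. Finally,
$\iint_{\Omega_t}\rho u_{\ve,x}\to\iint_{\Omega_t}\rho u_x$ by \eqref{conv}.
\end{proof}

\begin{lemma}\label{strong}
We have $\rho_\ve\to\rho$ in $L^\gamma(\Omega_T)$, and hence $p=\rho^\gamma$.
\end{lemma}

\begin{proof}
Fix $t$. By \eqref{renlog}, Lemma \ref{flux} and the convergence $\rho_0^\ve\to\rho_0$
in $L^\gamma$,
\[
\limsup_{\ve\to0}\int_0^1\eta(\rho_\ve(t))\le\int_0^1\eta(\rho(t)).
\]
Since $\eta''(r)=1/r$, at time $t$ we have
\[
\int_0^1\frac{(\rho_\ve-\rho)^2}{4(\rho_\ve+\rho)}
\le\int_0^1\eta(\rho_\ve)+\int_0^1\eta(\rho)
-2\int_0^1\eta\Big(\frac{\rho_\ve+\rho}2\Big).
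\]
By \eqref{fixt} and convexity, the lower limit of the last integral is at least
$\int_0^1\eta(\rho)$. So the left side tends to zero, and the Cauchy--Schwarz inequality
gives $\rho_\ve(t)\to\rho(t)$ in $L^1(0,1)$. By dominated convergence in $t$,
$\rho_\ve\to\rho$ in $L^1(\Omega_T)$. Interpolation with the bound in
$L^{2\gamma}(\Omega_T)$ proves the lemma, and with it Theorem \ref{main}.
\end{proof}

\end{document}
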